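\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\e{\epsilon}
\def\Sb{S_{\rm b}}

\title{Exact fluctuations and stability of the AdS$_3$ C-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the strings of the three-dimensional C-metric at finite
amplitude and finite tension, without assuming that the two glued copies move in
the same way. We first obtain a radiating C-metric in closed form, which depends
on two arbitrary periodic functions. We then reduce the general junction
conditions to one transport equation on each string, coupled to the boundary
stress tensor by an exactly linear relation. JT gravity describes the sector that
is even under exchange of the copies. In the odd sector a boundary wave is
multiplied by $e^{-6\Sb/c}$ on each round trip, where $\Sb$ is the boundary
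entropy of the strings. We find the full quasinormal spectrum, and prove that a
nonextremal accelerating black hole is nonlinearly stable if $\Sb\ge0$ and
unstable if $\Sb<0$. As an extension, we show that the rotating black hole is
stable when pulled by a wall and unstable when pushed by a strut.}

\begin{document}
\maketitle

\section{Introduction}

The C-metric is the standard example of an accelerating black hole \cite{KW}, and
its AdS version gives exact black holes on branes \cite{EHM}. In three dimensions
the accelerating force comes from a codimension-one object, called a wall if its
tension is positive and a strut if it is negative. We call both of them strings.
The static solutions fall into three classes \cite{Astorino,AGS}. Their
thermodynamics involves the boundary entropy of the strings \cite{TL}, and
rotating versions were constructed recently \cite{BGM}.

Xue, Liu and Li \cite{XLL} considered black holes with two strings and allowed
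the strings to fluctuate. Following \cite{Geng}, they expanded the action to
quadratic order in the displacement and found Jackiw--Teitelboim (JT) gravity
together with a massive scalar. Effective actions for one-sided branes are
developed further in \cite{NSS,Fujiki}. A string of the C-metric, however, has
two sides, and it can bend into one at the expense of the other. To our knowledge
it has not been determined whether the black holes survive this motion. The
stability analysis of \cite{FR} concerns a probe scalar on a fixed background.

Two-sided strings have also been studied as holographic interfaces. Their energy
transmission coefficient was computed at linear order in \cite{BCGP} and for
nonlinear steady states in \cite{BCP}. Exact gluings with chiral excitations
appear in \cite{KRT}. The Nambu--Goto equation was derived perturbatively from
the junction conditions in \cite{BMP}. The effect of string waves on the boundary
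fluxes was found at linear order in \cite{CKMMP}, and to all orders in
perturbation theory for two identical BTZ geometries in \cite{BKMP}, which leaves
the general nonlinear relation between the fluxes open.

In this paper we replace the quadratic approximation by exact equations and use
them to settle the stability question. We obtain explicit time-dependent
C-metrics, the general nonlinear relation between the string waves and the
boundary stress tensor, and a sharp criterion for nonlinear stability. The
criterion is the sign of the boundary entropy that enters the Smarr relation of
\cite{TL,XLL}. Negative tension is a familiar source of instabilities \cite{MT},
but here a strut can be stabilized by a wall of at least equal strength.

The paper is organized as follows. In Section~\ref{sec:static} we review the
static black holes and fix the boundary conditions. In Section~\ref{sec:rad} we
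construct the radiating solutions. In Section~\ref{sec:dyn} we reduce the general
junction conditions and compare with JT gravity. In Section~\ref{sec:stab} we
discuss the spectrum and the nonlinear stability of each phase. In
Section~\ref{sec:ext} we include rotation and unequal copies, and in
Section~\ref{sec:concl} we conclude. A coordinate transformation and the global
estimates are given in the appendices.

\section{AdS$_3$ C-metric with two defects}\label{sec:static}

We set the AdS radius to one, so that $c=3/2G$. The line element is \cite{AGS}
\begin{equation}\label{C}
\d s^2=\frac{1}{A^2(x-y)^2}\left[-P(y)\d\tau^2+\frac{\d y^2}{P(y)}
+\frac{\d x^2}{Q(x)}\right],\qquad P=\frac1{A^2}-Q,
\end{equation}
with $Q(x)=1-x^2$, $x^2-1$ and $1+x^2$ in Classes I, II and III. We keep the
region $x_1\le x\le x_2$, $y<x$, where $P(x)>0$ on the whole interval. The
horizon is at the largest root $y_H<x_1$ of $P$. Two copies of this region,
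labelled by $\e=\pm$, are glued along both edges. The tensions are
\begin{equation}
\sigma_i=\frac{\tanh\rho_i}{4\pi G},\qquad
\tanh\rho_1=A\sqrt{Q(x_1)},\qquad \tanh\rho_2=-A\sqrt{Q(x_2)}.
\end{equation}
If $Q$ vanishes at an edge, the gluing there is smooth and only one string
remains.

The conformal boundary of each copy is a strip $0\le\xi\le L$ with metric
$-\d t^2+\d\xi^2$, where $t=\tau/A$ and $\d\xi=\d x/(A^2P(x)\sqrt{Q(x)})$. In this
frame, with $k=AP'(y_H)/2$, the thermodynamic quantities are \cite{TL,XLL}
\begin{equation}
T=\frac{k}{2\pi},\qquad M=\frac{k^2L}{8\pi G},\qquad
S_{\rm BH}=\frac{kL}{2G}+\Sb,\qquad \Sb=\frac{\rho_1+\rho_2}{2G}.
\end{equation}
It will be useful to define the rate
\begin{equation}\label{gamma}
\gamma=\frac{\rho_1+\rho_2}{L}=\frac{\pi T^2\Sb}{M}.
\end{equation}

Our boundary conditions keep the boundary metric fixed, keep the endpoints of the
strings at $\xi_1=0$ and $\xi_2=L$, and identify $t$ across them. Let $h^\e$ and
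$K^\e$ be the induced metric and extrinsic curvature of a string in copy $\e$,
with the normal pointing towards increasing $\xi$ in both copies. The Israel
conditions at string $i$ are
\begin{equation}\label{israel}
h^+=h^-\equiv h,\qquad K^++K^-=2\tanh\theta_i\,h,\qquad
\theta_1=-\rho_1,\quad\theta_2=\rho_2 .
\end{equation}
We do not impose $K^+=K^-$. Everything below holds for either sign of each
$\rho_i$.

\section{Radiating C-metric}\label{sec:rad}

\subsection{The bulk metric}

We regard AdS$_3$ locally as the set of real $2\times2$ matrices with $\det X=1$,
with the quadratic form $\langle Y,Y\rangle=-\det Y$. A vacuum solution on one
copy is the pullback of $-\det\d X$ by an immersion $X$. Let $v$ be a time
coordinate equal to $t$ on the boundary, and put $u=\xi+v$, $w=\xi-v$. Given
functions $U(u)$ and $W(w)$, choose column vectors $a(u)$ and $b(w)$ with
\begin{equation}\label{hill}
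a''=Ua,\qquad b''=Wb,\qquad \det(a,a')=\det(b,b')=1 .
\end{equation}
The map $X=z^{-1}ab^T+z\,a'b'^T$ gives the Ba\~nados metric \cite{Banados}, with
stress tensor $T_{uu}=U/8\pi G$ and $T_{ww}=W/8\pi G$. Any other immersion with
the same boundary map $X\propto ab^T$ has the same stress tensor.

To adapt the coordinates to the strings, choose a smooth function $\theta(\xi)$
with $\theta(\xi_i)=\theta_i$ and set
\begin{equation}\label{X0}
X=R\,ab^T+e^{\theta}a'b^T-e^{-\theta}ab'^T,\qquad R=r\cosh\theta .
\end{equation}
Then $\det X=1$, and $\d X=(a,a')\,\mathsf e\,(b,b')^T$ with
\begin{equation}\label{e}
\mathsf e=\begin{pmatrix}
\d R+e^\theta U\d u-e^{-\theta}W\d w & R\,\d w+e^{-\theta}\d\theta\\
R\,\d u+e^\theta\d\theta & e^\theta\d w-e^{-\theta}\d u
\end{pmatrix}.
\end{equation}
The metric $-\det\mathsf e$ is
\begin{equation}\label{metric}
\d s^2=(R\,\d u+e^\theta\d\theta)(R\,\d w+e^{-\theta}\d\theta)
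+(e^{-\theta}\d u-e^\theta\d w)(\d R+e^\theta U\d u-e^{-\theta}W\d w).
\end{equation}
For $\theta=0$ this is the Bondi gauge of \cite{BGG}. In the coordinates
$(v,\xi,R)$ we have $\sqrt{-g}=\cosh\theta\,(r+\theta')$, independently of $U$
and $W$. We work in a region $r\ge r_*$ with
\begin{equation}\label{rstar}
r_*>0,\qquad r_*+\theta'(\xi)>0\quad\text{for }0\le\xi\le L,
\end{equation}
where \eqref{metric} is a smooth vacuum solution for arbitrary smooth $U$ and $W$.

In Appendix~\ref{app:A} we show that the C-metric \eqref{C} is the special case
\begin{equation}
U=W=\frac{k^2}{4},\qquad \tanh\theta=-A\sqrt{Q(x)} .
\end{equation}
Its horizon is at $r=k$, and $k+\theta'>0$. For $k>0$ we can therefore take $r_*$
slightly below $k$, so that the region contains the exterior and a collar behind
the horizon.

\subsection{Junction conditions}

The unit normal to a surface of constant $\xi$ is
$\nu=r\sinh\theta\,ab^T+e^\theta a'b^T+e^{-\theta}ab'^T$. Differentiating gives
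\begin{equation}
\nu_r=\tanh\theta\,X_r,\qquad
\nu_v=\tanh\theta\,X_v+\frac{U-W}{\cosh^2\theta}X_r ,
\end{equation}
so that
\begin{equation}\label{hK0}
\begin{aligned}
h&=\cosh^2\theta\left[-(r^2-\mu)\d v^2+2\,\d v\,\d r\right],\qquad
\mu=\frac{2(e^\theta U+e^{-\theta}W)}{\cosh\theta},\\
K&=\tanh\theta\,h+(U-W)\,\d v^2 .
\end{aligned}
\end{equation}
The surface is locally AdS$_2$ and is ruled by bulk null geodesics, like the probe
worldsheets of \cite{Mikhailov}.

We place the strings at $\xi=0,L$ and split the stress tensor into even and odd
parts, $U_\e=U_{\rm e}+\e U_{\rm o}$ and $W_\e=W_{\rm e}+\e W_{\rm o}$. By
\eqref{hK0}, all the conditions \eqref{israel} hold provided that
\begin{equation}
U_{\rm e}=W_{\rm e},\qquad e^{\theta_i}U_{\rm o}+e^{-\theta_i}W_{\rm o}=0
\qquad\text{at }\xi=\xi_i .
\end{equation}
The conditions at $\xi=0$ express $W$ through $U$. Those at $\xi=L$ then give
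$U_{\rm e}(u+2L)=U_{\rm e}(u)$ and
$U_{\rm o}(u+2L)=e^{-2(\rho_1+\rho_2)}U_{\rm o}(u)$.

Thus two copies of \eqref{metric} solve the Einstein and Israel equations
exactly, for all $v$, when
\begin{equation}\label{exact}
\boxed{\begin{aligned}
U_\e&=E(v+\xi)+\e\,e^{-\gamma(v+\xi)}B(v+\xi),\\
W_\e&=E(v-\xi)-\e\,e^{-2\rho_1}e^{-\gamma(v-\xi)}B(v-\xi),
\end{aligned}}
\end{equation}
where $E$ and $B$ are arbitrary smooth functions of period $2L$. No amplitude has
been assumed small. On each round trip the odd wave is multiplied by
$e^{-2\gamma L}=e^{-6\Sb/c}$.

\section{Dynamics on the strings}\label{sec:dyn}

The strings in \eqref{exact} carry only ingoing waves. A stability statement must
also allow outgoing waves, so we now treat the general case.

\subsection{Reduction of the junction conditions}

Consider one string, with $\theta\equiv\theta_i\neq0$. We assume only that its
worldsheet is timelike and smooth up to the conformal boundary, which it meets
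transversally. By \eqref{israel}, $K^\e=\tanh\theta\,h+\e\hat K$. The Gauss
equation reads $\tfrac12R(h)=-1+\det K^\e$, with one index of $K^\e$ raised. It
holds for both values of $\e$, so $\mathrm{tr}\,\hat K=0$, as observed in
\cite{KRT}. The Gauss and Codazzi equations become
\begin{equation}\label{GC}
\tfrac12R(h)=-\frac1{l_2^2}+\det\hat K,\qquad \nabla^m\hat K_{mn}=0,\qquad
l_2=\cosh\theta .
\end{equation}
These are the equations of a Nambu--Goto string in an AdS$_3$ of radius $l_2$, an
instance of the Lawson correspondence \cite{Lawson}.

Label the ingoing null lines of the worldsheet by the boundary time $v$ at which
they start, and let $r$ be an affine parameter along them. Then
\begin{equation}\label{hK}
h=\cosh^2\theta\,(-F\d v^2+2\,\d v\,\d r),\qquad
\hat K=2\cosh\theta\left[p\,\d v^2-\tilde q\,(2\d r-F\d v)^2\right].
\end{equation}
The functions $p$ and $\tilde q$ are the ingoing and outgoing waves, identified
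through the traceless extrinsic curvature as in \cite{BCGP}. With the outgoing
null vector $D=\p_v+\tfrac12F\p_r$, equations \eqref{GC} are
\begin{equation}\label{sys}
\p_rp=0,\qquad D\tilde q=-F_r\tilde q,\qquad F_{rr}=2-32\,p\tilde q .
\end{equation}

The first two equations say that each null component of $\hat K$ depends only on
its own null coordinate. An outgoing null coordinate that is regular at the
boundary has $r$-derivative $O(r^{-2})$. Hence $q=r^4\tilde q$ has a finite limit
$N(v)$ as $r\to\infty$. A $v$-dependent shift of $r$ removes the term linear in
$r$ from $F$. In terms of $z=1/r$ and $f=z^2F$ we have $D=\p_v-\tfrac12f\p_z$,
and \eqref{sys} reduces to
\begin{equation}\label{transport}
\boxed{\;Dq=f_z\,q,\qquad
f=1-\mu(v)z^2-32\,p(v)\,z\int_0^z s(z-s)\,q(v,s)\,\d s .\;}
\end{equation}
If $\theta_i=0$ there is no string, and we choose the cut with $q=0$.

\subsection{Embedding and boundary stress tensor}

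It remains to relate $\mu$, $p$ and $N$ to the stress tensor. For a constant
$\eta\ne0$, consider the linear system for a column vector $\psi$,
\begin{equation}\label{lax}
\psi_{rr}=4\eta\tilde q\,\psi,\qquad
D\psi=\frac{F_r}{4}\psi+\frac{2p}{\eta}\psi_r,\qquad
D\psi_r=\frac12\psi-\frac{F_r}{4}\psi_r .
\end{equation}
Using $[\p_r,D]=\tfrac12F_r\p_r$, its integrability conditions are exactly
\eqref{sys}. The system has the form of the Hunter--Saxton Lax pair \cite{HZ}.
As usual for surfaces of constant mean curvature in AdS$_3$ \cite{SS}, the
embedding is built from two values of the spectral parameter.

Let $\psi$ solve \eqref{lax} with $\eta=\e e^\theta$, and let $\chi$ solve it with
$\eta=-\e e^{-\theta}$. The Wronskians are constant, and we normalize
$\det(\psi,\psi_r)=-2$ and $\det(\chi,\chi_r)=2$. Define
\begin{equation}\label{X}
X=\tfrac12\left(e^\theta\psi\chi_r^T+e^{-\theta}\psi_r\chi^T\right),\qquad
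\nu=\tfrac12\left(e^\theta\psi\chi_r^T-e^{-\theta}\psi_r\chi^T\right).
\end{equation}
From \eqref{lax} we find
\begin{equation}
\begin{aligned}
X_r&=\cosh\theta\;\psi_r\chi_r^T,&\qquad
\nu_r&=\tanh\theta\,X_r-\frac{8\e\tilde q}{\cosh\theta}DX,\\
DX&=\tfrac12\cosh\theta\;\psi\chi^T,&
D\nu&=\tanh\theta\,DX+\frac{2\e p}{\cosh\theta}X_r .
\end{aligned}
\end{equation}
So $\det X=1$, $\nu$ is the unit normal, and $X_r$ and $DX$ are null with
$\langle X_r,DX\rangle=\cosh^2\theta$. The surface therefore has precisely the
fundamental forms $h$ and $K^\e$ of \eqref{hK}. These forms determine an oriented
surface up to an isometry, which can be absorbed in the initial values of $\psi$
and $\chi$. Every string is thus of the form \eqref{X}.

To reach the boundary, put $\varphi=z\psi$. Then \eqref{lax} becomes
\begin{equation}\label{phi}
\varphi_{zz}=4\eta q\,\varphi,\qquad
\varphi_v=\frac f2\varphi_z-\frac{f_z}{4}\varphi
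+\frac{2p}{\eta}z(\varphi-z\varphi_z).
\end{equation}
At $z=0$ we have $f=1$, $f_z=0$ and $f_{zz}=-2\mu$. The second equation and its
$z$-derivative give
\begin{equation}\label{bdry}
\varphi_z=2\varphi_v,\qquad
\varphi_{vv}=\Big(\frac\mu4+\frac p\eta+\eta N\Big)\varphi\qquad\text{at }z=0.
\end{equation}
The endpoint of the string is the curve $X\propto(z\psi)(z\chi)^T|_{z=0}$, and it
must coincide with $ab^T$ at $\xi=\xi_i$. The potential in an equation of the
form \eqref{hill} is fixed by the ratio of two solutions, through its Schwarzian
derivative. Comparing with \eqref{bdry}, we obtain
\begin{equation}\label{UW}
\boxed{\;U_\e=\frac\mu4+\e\left(e^{-\theta}p+e^\theta N\right),\qquad
W_\e=\frac\mu4-\e\left(e^{\theta}p+e^{-\theta}N\right)\;}
\end{equation}
at the string. Conversely, if \eqref{UW} holds, we can match $\psi$ and $\chi$ to
$a$ and $b$ at one time, and they then match at all times. Setting $q=0$ recovers
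Section~\ref{sec:rad}.

At $\xi=0$ the incoming flux is $U$ and the outgoing flux is $W$. At $\xi=L$ the
roles are exchanged. Eliminating $\mu$ and $p$ from \eqref{UW} gives
\begin{equation}\label{law}
\begin{gathered}
{\rm out}_\e=\mathcal R_i\,{\rm in}_\e+\mathcal T_i\,{\rm in}_{-\e}
+(-1)^i\e\,c_iN_i,\\
\mathcal T_i=1-\mathcal R_i=\tfrac12(1+e^{-2\rho_i}),\qquad
c_i=2e^{-\rho_i}\sinh2\rho_i .
\end{gathered}
\end{equation}
The coefficient $\mathcal T_i$ is that of \cite{BCGP}, and a source term of this
form was found at linear order in \cite{CKMMP}. The new point is that
\eqref{law} is exact at each instant and for any amplitude. All the nonlinearity
lies in the evolution \eqref{transport} of the outgoing wave.

\subsection{Relation to JT gravity}

A small normal displacement $\delta\phi_\e$ of a static string changes its
extrinsic curvature by
$\delta K^{\e\,m}{}_n=-(\nabla^m\nabla_n-l_2^{-2}\delta^m_n)\delta\phi_\e$. The
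conditions \eqref{israel} and $\mathrm{tr}\,\hat K=0$ then give
\begin{equation}\label{JT}
\nabla_m\nabla_n\Phi=\frac{h_{mn}}{l_2^2}\Phi,\qquad
\Big(\Box-\frac2{l_2^2}\Big)\Psi=0,
\end{equation}
for $\Phi=\delta\phi_++\delta\phi_-$ and $\Psi=\delta\phi_+-\delta\phi_-$. The JT
dilaton of \cite{XLL,Geng} thus belongs to the even sector, while a propagating
massive scalar exists only in the odd sector. Equations \eqref{transport} and
\eqref{UW} are the nonlinear completion of both.

In the even sector $p=q=0$, so $\d\nu=\tanh\theta_i\,\d X$ and
$V_i=\cosh\theta_i\,\nu-\sinh\theta_i\,X$ is constant along string $i$. On the
first string, $\Phi=\langle V_2,X-\sinh\theta_1V_1\rangle$ is a linear function
of the AdS$_2$ embedding coordinates, so it obeys the dilaton equation at any
amplitude. The function $E$ in \eqref{exact} is the associated boundary graviton.
This sector neither grows nor decays, so it cannot detect the instability found
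below.

\section{Stability of accelerating black holes}\label{sec:stab}

\subsection{Evolution equations}

Since the bulk has no local degrees of freedom, the initial data at $v=0$ are the
functions $U_\e,W_\e$ on $[0,L]$ and the two functions $q_i$ on $[0,z_*]$, where
$z_*=1/r_*$. We take them to be smooth, and such that \eqref{law} holds at $v=0$
together with all its time derivatives.

By \eqref{UW}, the even part is given by a periodic function $E$ as in
\eqref{exact}, whatever the strings do, and $\mu_i(v)=4E(v+\xi_i)$. For the odd
part define $I_1=U_{\rm o}$, $O_1=-W_{\rm o}$ at $\xi=0$, and $I_2=-W_{\rm o}$,
$O_2=U_{\rm o}$ at $\xi=L$. Then \eqref{UW} gives
\begin{equation}\label{IO}
p_i=e^{-\rho_i}I_i-e^{-2\rho_i}N_i,\qquad O_i=e^{-2\rho_i}I_i+c_iN_i .
\end{equation}
Free propagation across the strip gives $I_1(v+L)=O_2(v)$ and $I_2(v+L)=O_1(v)$.
Therefore
\begin{equation}\label{delay}
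I_1(v+2L)=e^{-2\gamma L}I_1(v)+e^{-2\rho_2}c_1N_1(v)+c_2N_2(v+L),
\end{equation}
and likewise with $1\leftrightarrow2$. Together with \eqref{transport}, these
equations form a closed system.

\subsection{Quasinormal modes}

Linearize about a static black hole with $k>0$, so that $f=1-k^2z^2$. The
functions $Y=(1+kz)^4q$ and $\zeta=(1-kz)/(1+kz)$ obey $DY=-2kY$ and
$D\zeta=k\zeta$. A mode with time dependence $e^{-i\omega v}$ therefore has
$Y\propto e^{-i\omega v}\zeta^{\,i\omega/k-2}$. It is smooth at the horizon
$\zeta=0$ only if the exponent is a nonnegative integer. The modes with $q=0$ are
the Fourier components of $E$ and $B$ in \eqref{exact}. The full spectrum is thus
\begin{equation}\label{qnm}
\begin{aligned}
\omega^{\rm even}_n&=\frac{\pi n}{L},&&n\in\mathbb Z,\\
\omega^{\rm odd}_n&=\frac{\pi n}{L}-i\gamma
=\frac{\pi T^2}{M}\Big(\frac{\pi c}{3}\,n-i\Sb\Big),&&n\in\mathbb Z,\\
\omega^{\rm string}_n&=-2\pi iT\,(n+2),&&n=0,1,2,\dots
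\end{aligned}
\end{equation}
There is one tower of the last kind for each string, in agreement with the
isolated interface \cite{BKMP}. If one of these frequencies equals $-i\gamma$,
equation \eqref{delay} can produce a factor of $v$. The odd tower is the only one
that can be unstable, and all its members cross the real axis at $\Sb=0$.

\subsection{Nonlinear stability}\label{sec:nl}

Suppose that $4E>r_*^2$. The flow of the equation
\begin{equation}\label{riccati}
2\lambda'+\lambda^2=4E
\end{equation}
preserves the interval $[\min2\sqrt E,\max2\sqrt E]$ and contracts it, so there is
a unique periodic solution $\lambda$ in that interval. Let $\kappa$ be its mean.
The equation $a''=Ea$ has the positive solutions $a_+=\exp\frac12\int\lambda$ and
$a_-=a_+\int_u^\infty a_+^{-2}$, with multipliers $e^{\pm\kappa L}$. The
reparametrization $u\to\kappa^{-1}\log(a_+/a_-)$ commutes with shifts by $2L$ and
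maps $E$ to $\kappa^2/4$. So the solution \eqref{exact} with $B=0$ is a static
black hole of surface gravity $\kappa$, dressed with boundary gravitons.

Let $\alpha$ be the supremum of the initial $|U_{\rm o}|+|W_{\rm o}|$, and let
$\delta=\|q_1(0)\|_{C^1}+\|q_2(0)\|_{C^1}$. Our main result is the following.

\medskip\noindent\textbf{Stability criterion.}
\emph{Fix $\theta(\xi)$ and $r_*$ satisfying \eqref{rstar}.}
\begin{enumerate}
\item[(i)] \emph{Let $\Sb\ge0$, and take boundary data of any size with
$4E>r_*^2$. If $\delta$ is sufficiently small, the Einstein and Israel equations
have a solution with these data on the whole region $v\ge0$, $r\ge r_*$, smooth
in each copy. It obeys}
\begin{equation}\label{decay}
\begin{aligned}
\|q_i(v)\|_{C^1}&\le C\delta\,e^{-2\kappa v},\\
|U_{\rm o}|+|W_{\rm o}|&\le C(\alpha+\delta)
\Big(e^{-\gamma v}+\int_0^v e^{-\gamma(v-s)-2\kappa s}\,\d s\Big).
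\end{aligned}
\end{equation}
\emph{The components of $z^2g$ differ from those of the $B=0$ solution with the
same $E$ by at most a constant times the sum of these bounds. The constants and
the threshold for $\delta$ depend only on $\rho_i$, $L$, $\theta$, $r_*$, an
upper bound on the boundary data, and a positive lower bound on $4E-r_*^2$.}
\item[(ii)] \emph{Let $\Sb<0$. There are arbitrarily small perturbations of the
static black hole whose exact evolution grows like $e^{|\gamma|v}$ for all time.
At late times, points on the strings with $r=r_*$ are visible from the boundary.}
\end{enumerate}

Part (i) is proved in Appendix~\ref{app:B}. It shows that small perturbations of
a nonextremal black hole with $\Sb\ge0$ stay small. For $r_*$ slightly below $k$
the inner boundary $r=r_*$ is spacelike in the static solution, and it then
remains spacelike. If $\Sb>0$, the geometry relaxes to a dressed C-metric at the
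rate $\min(\gamma,2\kappa)$, up to a factor $v$ at resonance. By \eqref{qnm},
this rate cannot be improved.

For part (ii), take \eqref{exact} with $E=k^2/4$ and any $B\neq0$. The growing
quantity is the stress tensor in a fixed boundary frame, so it cannot be gauged
away. To prove the last statement, choose $v_0$ and $\e$ with $\e B(v_0)<0$. In
that copy, follow $\xi=(v-v_m)/2$ from $v_m=v_0+2mL$. For a short time
independent of $m$, and for large $m$, we have
$\tfrac12(3e^\theta U+e^{-\theta}W)\le-\Lambda_m$ with
$\Lambda_m\propto e^{2m|\gamma|L}$. By \eqref{metric}, the tangent to such a
curve has squared norm at most
\begin{equation}
-\tfrac34R^2+C(1+R)+\tfrac12(3e^{-\theta}+e^\theta)
\Big(\frac{\d R}{\d v}-\Lambda_m\Big).
\end{equation}
Choose $\d R/\d v=c_0(R^2+\Lambda_m)$ with a small fixed $c_0>0$. For large $m$
the curve is timelike, and it goes from $r=r_*$ to the boundary in a time
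$O(\Lambda_m^{-1/2})$. The instability therefore does not saturate, and it
exposes the region that was behind the horizon.

\subsection{The black hole phases}

The sign of $\Sb$ is the sign of $Q(x_1)-Q(x_2)$. We now apply the criterion to
the phases of \cite{XLL}, writing $\pm y_{\rm h}$ for the roots of $P$.
\begin{itemize}
\item \textbf{The I$_{\rm b1}$ case.} Here $y_{\rm h}<x_1<x_2\le1$ and
$Q=1-x^2$, so $\Sb>0$ and the black hole is stable.\footnote{The text of
\cite{XLL} quotes the opposite sign of $\Sb$ for this range. The sign used here
agrees with the formula given there.}
\item \textbf{The II$_{\rm b1}$ case.} Here $-y_{\rm h}<x_1<x_2\le-1$, so $\Sb>0$
and the black hole is stable. The value $x_2=-1$ gives the BTZ black hole pulled
by a wall.
\item \textbf{The II$_{\rm b2}$ case.} Here $1\le x_1<x_2<y_{\rm h}$, so $\Sb<0$
and the black hole is unstable. The value $x_1=1$ gives the BTZ black hole pushed
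by a strut.
\item \textbf{The III$_{\rm b}$ case.} The black hole is stable if and only if
$|x_1|\ge|x_2|$. At equality the odd waves stay bounded but need not decay.
\end{itemize}
The extremal phase I$_{\rm b2}$ has $k=0$ and is not covered by the criterion,
although the exact solutions \eqref{exact} exist for it.

\section{Rotation and unequal copies}\label{sec:ext}

The relations \eqref{transport} and \eqref{law} are local to a string, so they
apply to more general gluings. Let the copies have widths $L_\e=L+\e d$, and let
the worldsheet time of the second string be $v-\e\Omega$ in copy $\e$. We assume
$|\Omega|<L_\pm$, so that the four travel times $L_\e\pm\Omega$ are positive. The
choice $U=W=k^2/4$ is still a stationary solution. For $\rho_2=0$ and $d=0$, this
is the helical identification that produces the rotating accelerating black holes
of \cite{BGM}, and $|\Omega|<L$ says that the boundary circle is spacelike.

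For $q=0$ the law \eqref{law} is linear, so boundary waves proportional to
$e^{sv}$ again give exact solutions. Requiring them to reproduce themselves after
a round trip gives
\begin{equation}\label{char}
H(s)\equiv e^{2sL}+e^{-2(s+\gamma)L}-2\mathcal T_1\mathcal T_2\cosh2s\Omega
-2\mathcal R_1\mathcal R_2\cosh2sd=0 .
\end{equation}
\begin{itemize}
\item \textbf{Negative boundary entropy.} We have $H(0)=0$,
$H'(0)=2L(1-e^{-2\gamma L})<0$ and $H(+\infty)=+\infty$. There is a positive
root, so the black hole is unstable for all $d$ and $\Omega$.
\item \textbf{No strut.} If $\rho_1,\rho_2\ge0$, then
$\mathcal R_i,\mathcal T_i\ge0$ and \eqref{law} is an average plus a source. In
Appendix~\ref{app:walls} we show that, for small $\delta$, the solution is global,
the $q_i$ decay exponentially, and the fluxes stay within $O(\delta)$ of their
initial range. The nonextremal black hole is thus nonlinearly stable for all $d$
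and $\Omega$.
\item \textbf{A wall and a strut with $\Sb>0$.} For $\Omega=0$ and small $d$, the
simple root $s=i\pi/L$ of \eqref{char} moves by
\begin{equation}
\Delta s=-\frac{2\pi^2\mathcal R_1\mathcal R_2}{L^3(1-e^{-2\gamma L})}\,d^2
+O(d^4).
\end{equation}
This has positive real part, since $\mathcal R_1\mathcal R_2<0$. A wall therefore
stabilizes a strut in the mirror-symmetric geometry of the C-metric, but not when
the boundary conditions are made slightly asymmetric.
\end{itemize}
In particular, a nonextremal rotating black hole with one string and
$|\Omega|<L$ is stable if the string is a wall and unstable if it is a strut.

\section{Conclusion}\label{sec:concl}

We have extended the quadratic analysis of string fluctuations in the AdS$_3$
C-metric to finite amplitude. Ingoing waves are described by the explicit
solution \eqref{metric}, \eqref{exact}, and general waves by \eqref{transport}
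and \eqref{UW}. The JT sector is undamped. The odd sector relaxes or grows at the
rate $\pi T^2|\Sb|/M$, so the boundary entropy in the Smarr relation also decides
the nonlinear stability of the nonextremal black holes. Several questions remain
open.

\medskip\noindent\textbf{Future Directions}
\begin{itemize}
\item \textbf{Large outgoing waves:}\\ Our stability result allows large boundary
waves but requires the initial $q_i$ to be small. It is not known whether large
$q_i$ can form a singularity outside the horizon.
\item \textbf{Extremal black holes and particles:}\\ The redshift that damps $q$
is absent for $k=0$. For an accelerating particle, the outflow through the
horizon must be replaced by a condition at the particle.
\item \textbf{Asymmetric wall--strut pairs:}\\ For $\Sb\ge0$ we have not
classified the roots of \eqref{char} at general $d$ and $\Omega$.
\end{itemize}

\appendix

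\section{The C-metric in Ingoing Coordinates}\label{app:A}

In this appendix $P$ and $P'$ are evaluated at $x$ unless another argument is
shown. Define $\xi$ as in Section~\ref{sec:static}, put
$\tanh\theta=-A\sqrt{Q(x)}$, and let
\begin{equation}
v=\frac1A\Big(\tau+\int_x^y\frac{\d y'}{P(y')}\Big),\qquad
\varrho=\frac{\sqrt P}{x-y},\qquad R=\varrho-\theta'\cosh\theta .
\end{equation}
We have $A^2P=\mathrm{sech}^2\theta$. Since $P$ is quadratic,
$P'^2-2PP''=P'(y_H)^2$. It follows that
\begin{equation}\label{ids}
\theta'=\frac{AP'}{2},\qquad \theta'^2-k^2=\frac{P''}{2\cosh^2\theta},\qquad
\theta''=(k^2-\theta'^2)\tanh\theta ,
\end{equation}
where primes on $\theta$ denote $\xi$-derivatives. Introduce the one-form
$\mathbf n=\cosh\theta\,\d v-\sinh\theta\,\d\xi$. Then
$\d\tau+\d y/P(y)=A\mathbf n/\cosh\theta$. Substituting this in \eqref{C} and
expanding $P(y)$ about $x$, we get
\begin{equation}
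\d s^2=\varrho^2(\d\xi^2-\d v^2)+2\mathbf n\,(\d\varrho+\varrho\,\theta'\d v)
+(k^2-\theta'^2)\,\mathbf n^2 .
\end{equation}
The same expression results from \eqref{metric} with $U=W=k^2/4$, on using
$\d R=\d\varrho-k^2\sinh\theta\,\d\xi$, which follows from \eqref{ids}.

Finally, $r+\theta'=\varrho/\cosh\theta=AP/(x-y)$ is positive for all $y<x$. At
$y=y_H$ it equals $\tfrac A2(P'(x)+P'(y_H))=\theta'+k$. Hence the horizon is at
$r=k$, and $k+\theta'>0$.

\section{Global Solutions}\label{app:B}

Here we prove part (i) of the stability criterion. Constants $C$ depend only on
the quantities listed there, and we drop the label $i$ where possible. Write
$f=f_0+f_1$ with $f_0=1-\mu z^2$. By \eqref{transport},
\begin{equation}\label{f1}
|f_1|+|\p_zf_1|+|\p_z^2f_1|\le C\,|p|\,\sup_z|q| .
\end{equation}
Differentiating the transport equation gives
\begin{equation}\label{qz}
Dq_z=\tfrac32f_zq_z+f_{zz}\,q .
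\end{equation}

\subsection{Local solution}

During a time interval of length $L$ the incoming waves are known. By \eqref{IO},
equation \eqref{transport} is then a closed equation for each $q_i$. Its
characteristics obey $\d z/\d v=-f/2$. We have $f=1$ at $z=0$, and $f<0$ at
$z=z_*$ as long as $f_1$ is small. The characteristics thus leave $[0,z_*]$ at
both ends, and no boundary condition is needed.

We iterate by computing $f$ from a given $q$ and solving the linear transport
equation along characteristics. By \eqref{f1} and \eqref{qz}, for a short time
the iterates are bounded in $C^1$ and contract in $C^0$. This gives a unique
solution, which continues as long as $\|q\|_{C^1}$ stays bounded and $f(v,z_*)$
stays below a negative constant. Each higher $z$-derivative obeys a linear
transport equation whose coefficients involve only lower derivatives, so the
solution remains smooth. The conditions imposed at $v=0$ ensure that successive
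intervals join smoothly.

\subsection{Decay on the strings}

We use a weight that captures the horizon redshift, in the spirit of \cite{DR}.
Let $\lambda=\lambda(v+\xi_i)$ be the periodic solution of \eqref{riccati}, so
that $2\lambda_v+\lambda^2=\mu$. Then
\begin{equation}
D\log(1+\lambda z)=\frac{\mu z-\lambda}{2}-\frac{\lambda f_1}{2(1+\lambda z)} .
\end{equation}
For $Y=(1+\lambda z)^4q$ and $Z=(1+\lambda z)^6q_z$ it follows that
\begin{equation}\label{YZ}
\begin{gathered}
DY=(-2\lambda+2\mathcal E)Y,\qquad
DZ=(-3\lambda+3\mathcal E)Z+(1+\lambda z)^6f_{zz}\,q,\\
\mathcal E=\frac{\p_zf_1}{2}-\frac{\lambda f_1}{1+\lambda z}.
\end{gathered}
\end{equation}
Let $\bar\lambda=\max\lambda$ and
$C_0=(1+\bar\lambda z_*)^4e^{4L\bar\lambda}$. Assume that on an interval
$[0,v_1]$
\begin{equation}\label{boot}
\sup_z|q_i|\le2C_0\,\delta\,e^{-2\kappa v},\qquad i=1,2 .
\end{equation}
Iterating \eqref{delay} gives the second bound in \eqref{decay} on this interval.
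Since $\gamma\ge0$, that bound is at most $C(\alpha+\delta)$, and by \eqref{IO}
so is $|p_i|$. This is the only step that uses the sign of $\Sb$. By \eqref{f1},
\begin{equation}
|f_1|+|\mathcal E|\le C(\alpha+\delta)\,\delta\,e^{-2\kappa v}.
\end{equation}

For small $\delta$, therefore, $f(v,z_*)$ stays below a negative constant, and
every characteristic can be followed back to $v=0$ within $[0,z_*]$. We integrate
the first equation in \eqref{YZ} along it and use
$|\int_0^v\lambda-\kappa v|\le2L\bar\lambda$. The result is
\begin{equation}
\sup_z|q_i|\le C_0\,\delta\,e^{-2\kappa v}\,e^{C(\alpha+\delta)\delta}.
\end{equation}
For small $\delta$ this improves \eqref{boot}. The second equation in \eqref{YZ}
has mean damping $3\kappa$ and a source of size $C\delta e^{-2\kappa v}$, so
$|q_z|\le C\delta e^{-2\kappa v}$. By \eqref{transport} the same bound holds for
$q_v$. By continuity the solution is global, and \eqref{decay} holds for all
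$v\ge0$.

\subsection{The bulk between the strings}

We must still show that the two strings bound a regular region. In copy $\e$ put
$q(v,\xi,z)=(1-\xi/L)q_1+(\xi/L)q_2$ and $\theta=\theta(\xi)$. Solve
\begin{equation}
\begin{aligned}
\varphi_{zz}&=4\e e^\theta q\,\varphi,&\qquad
(\varphi,\varphi_z)|_{z=0}&=(a,\,2a'),\\
\tilde\varphi_{zz}&=-4\e e^{-\theta}q\,\tilde\varphi,&
(\tilde\varphi,\tilde\varphi_z)|_{z=0}&=(b,\,-2b'),
\end{aligned}
\end{equation}
where $a(u)$ and $b(w)$ solve \eqref{hill} with $U_\e$ and $W_\e$. Define $X$ by
\eqref{X}, with $\psi=\varphi/z$ and $\chi=\tilde\varphi/z$. By \eqref{phi},
\eqref{bdry} and \eqref{UW}, at $\xi=0,L$ this is the embedding of the string.
For $q=0$ it is the map \eqref{X0}.

Write $X=(a,a')\,\mathsf m\,(b,b')^T$. The Volterra equations for $\varphi$ and
$\tilde\varphi$ give
\begin{equation}
\mathsf m=\begin{pmatrix}\cosh\theta/z&-e^{-\theta}\\ e^\theta&0\end{pmatrix}
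+\begin{pmatrix}z\,\beta_{11}&z^2\beta_{12}\\ z^2\beta_{21}&z^3\beta_{22}
\end{pmatrix},
\end{equation}
where the $\beta_{jk}$ and their derivatives by $\p_v$, $\p_\xi$ and $z\p_z$ are
bounded by $C\delta e^{-2\kappa v}$. The metric is $-\det\mathsf e$, with
\begin{equation}
\mathsf e=\d\mathsf m+\begin{pmatrix}0&U\\1&0\end{pmatrix}\mathsf m\,\d u
+\mathsf m\begin{pmatrix}0&1\\W&0\end{pmatrix}\d w .
\end{equation}
In the coordinates $(v,\xi,z)$, the entries $\mathsf e_{11}$, $\mathsf e_{12}$,
$\mathsf e_{21}$, $\mathsf e_{22}$ of \eqref{e} are of order $z^{-2}$, $z^{-1}$,
$z^{-1}$, $1$. Their corrections are smaller by a factor
$C\delta e^{-2\kappa v}z^2$. Hence $z^2g$ differs from $z^2$ times the metric
\eqref{metric} by at most $C\delta e^{-2\kappa v}z^2$.

The latter metric has uniformly bounded components, because $U$ and $W$ are
bounded. Its volume density is $\cosh^2\theta\,(1+z\theta')$, which is bounded
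away from zero by \eqref{rstar}. For small $\delta$, therefore, $g$ is Lorentzian
everywhere and $X$ is an immersion, so $g$ solves the Einstein equations. By
continuity $\nu$ points towards increasing $\xi$, so the Israel conditions hold by
Section~\ref{sec:dyn}. Since \eqref{metric} is linear in $U$ and $W$, the stated
bound on the metric follows from \eqref{decay}. This completes the proof.

\subsection{General gluings without a strut}\label{app:walls}

In the setting of Section~\ref{sec:ext}, let $\rho_1,\rho_2\ge0$. We use the time
$v-\e\Omega\xi/L_\e$, which is continuous across both strings, for the initial
slice and for the interpolation of $q$. Suppose that the initial $U_\e,W_\e$ lie
in $[m_0,m_1]$ with $4m_0>r_*^2$. Choose a \emph{constant} $\lambda$ with
$r_*<\lambda<2\sqrt{m_0}$, and assume \eqref{boot} with $\kappa$ replaced by
$\lambda$.

During a time step equal to the shortest travel time, each incoming flux is an
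initial value or was emitted in an earlier step. By \eqref{law}, the range of the
fluxes grows in that step by at most $C\sup|N_i|$. Summing over the steps, the
fluxes stay within $C\delta$ of $[m_0,m_1]$. For small $\delta$, then, $p$ is
bounded and $\mu=2({\rm in}_++{\rm in}_-)\ge\lambda^2$.

With constant $\lambda$, equations \eqref{YZ} hold with the damping coefficient
$\lambda$ replaced by $(\lambda+\mu z)/(1+\lambda z)$, which is at least
$\lambda$. The estimates for $Y$ and $Z$ therefore close as before, with
$\|q_i\|_{C^1}\le C\delta e^{-2\lambda v}$. The construction of the bulk used only
this bound and the boundedness of $U$ and $W$, so it also applies.

\begin{thebibliography}{99}
\bibitem{KW} W.~Kinnersley and M.~Walker, Phys.\ Rev.\ D \textbf{2} (1970) 1359.
\bibitem{EHM} R.~Emparan, G.~T.~Horowitz and R.~C.~Myers, \emph{Exact description
of black holes on branes II}, hep-th/9912135.
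\bibitem{Astorino} M.~Astorino, \emph{Accelerating black hole in 2+1 dimensions
and 3+1 black (st)ring}, arXiv:1101.2616.
\bibitem{AGS} G.~Arenas-Henriquez, R.~Gregory and A.~Scoins, \emph{On
acceleration in three dimensions}, arXiv:2202.08823.
\bibitem{TL} J.~Tian and T.~Lai, \emph{Thermodynamics and holography of
three-dimensional accelerating black holes}, arXiv:2312.13718; \emph{Aspects of
three-dimensional C-metric}, arXiv:2401.04457.
\bibitem{BGM} C.~R.~D.~Bunney, R.~Gregory and R.~B.~Mann, \emph{Acceleration and
rotation in three dimensions}, arXiv:2608.28789.
\bibitem{XLL} S.~Xue, Y.~Liu and L.-X.~Li, \emph{Fluctuations of the AdS$_3$
C-metric}, arXiv:2510.04054.
\bibitem{Geng} H.~Geng et al., \emph{Jackiw--Teitelboim gravity from the
Karch--Randall braneworld}, arXiv:2206.04695.
\bibitem{NSS} D.~Neuenfeld, A.~Svesko and W.~Sybesma, \emph{Liouville gravity at
the end of the world: deformed defects in AdS/BCFT}, arXiv:2404.07260.
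\bibitem{Fujiki} K.~Fujiki, M.~Kohara, J.~Kristiano, Y.~Suzuki and T.~Takayanagi,
\emph{Effective dynamics of inflationary end-of-the-world branes in AdS$_3$},
arXiv:2609.11643.
\bibitem{FR} R.~D.~B.~Fontana and A.~Rinc\'on, \emph{Accelerated black holes in
(2+1) dimensions: quasinormal modes and stability}, arXiv:2404.09936.
\bibitem{BCGP} C.~Bachas, S.~Chapman, D.~Ge and G.~Policastro, \emph{Energy
reflection and transmission at 2D holographic interfaces}, arXiv:2006.11333.
\bibitem{BCP} C.~Bachas, Z.~Chen and V.~Papadopoulos, \emph{Steady states of
holographic interfaces}, arXiv:2107.00965.
\bibitem{KRT} T.~Kawamoto, S.-M.~Ruan and T.~Takayanagi, \emph{Gluing AdS/CFT},
arXiv:2303.01247.
\bibitem{BMP} A.~Banerjee, A.~Mukhopadhyay and G.~Policastro, \emph{Nambu--Goto
equation from three-dimensional gravity}, arXiv:2404.02149.
\bibitem{CKMMP} A.~Chakraborty, T.~Kibe, M.~Molina, A.~Mukhopadhyay and
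G.~Policastro, \emph{Decoding the string in terms of holographic quantum maps}
(2025); \emph{Decoding multiway gravitational junctions in AdS in terms of
holographic quantum maps}, arXiv:2604.07463.
\bibitem{BKMP} A.~Banerjee, T.~Kibe, A.~Mukhopadhyay and G.~Policastro, \emph{On
decoding the string from interfaces in 2d conformal field theories},
arXiv:2511.19592.
\bibitem{MT} D.~Marolf and M.~Trodden, \emph{Black holes and instabilities of
negative tension branes}, hep-th/0102135.
\bibitem{Banados} M.~Ba\~nados, \emph{Three-dimensional quantum geometry and
black holes}, hep-th/9901148.
\bibitem{BGG} G.~Barnich, A.~Gomberoff and H.~A.~Gonz\'alez, \emph{The flat limit
of three dimensional asymptotically anti-de Sitter spacetimes}, arXiv:1204.3288.
\bibitem{Mikhailov} A.~Mikhailov, \emph{Nonlinear waves in AdS/CFT
correspondence}, hep-th/0305196.
\bibitem{Lawson} H.~B.~Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann.\
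Math.\ \textbf{92} (1970) 335.
\bibitem{HZ} J.~K.~Hunter and Y.~Zheng, \emph{On a completely integrable
nonlinear hyperbolic variational equation}, Physica D \textbf{79} (1994) 361.
\bibitem{SS} K.~Sakai and Y.~Satoh, \emph{Constant mean curvature surfaces in
AdS$_3$}, arXiv:1001.1553.
\bibitem{DR} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and
radiation decay on black hole spacetimes}, gr-qc/0512119.
\end{thebibliography}

\end{document}
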